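\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\Set}{\mathcal Set}
\newcommand{\defemph}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Indexing Systems, One Point at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The norms on an $N_\infty$ ring spectrum are recorded by an indexing
system, and the norms on an incomplete Tambara functor by a wide,
pullback stable, finite coproduct complete subcategory of the category
of finite $G$-sets. Blumberg and Hill proved that these two kinds of
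data form isomorphic posets.

We give a short proof whose only input is the orbit-stabilizer theorem.
Each point of an $H$-set, and each point in the source of a $G$-map,
determines a pair of subgroups, and the axioms on the two sides impose
the same conditions on these pairs. The description of both posets by
transfer systems comes out of the same argument.
\end{abstract}

\maketitle

\section{Introduction}

A commutative ring in equivariant stable homotopy theory may carry
multiplicative norms along some inclusions of subgroups and not along
others. For a finite group $G$, there are two standard ways to say which
norms are present. The first comes from the theory of $N_\infty$
operads~\cite{BHNinfty}, where one lists the finite $H$-sets that can
index a product.

\begin{definition}\label{defn:System}
An \defemph{indexing system} $\cO$ assigns to each subgroup $H$ of $G$ a
class $\cO(H)$ of finite $H$-sets, called \defemph{admissible}. These
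classes are closed under isomorphism and under conjugation by elements
of $G$, and they satisfy the following axioms.
\begin{enumerate}
\item[(S1)] Trivial $H$-sets are admissible.
\item[(S2)] If $H/K\in\cO(H)$ and $X\in\cO(K)$, then
$H\times_K X\in\cO(H)$.
\item[(S3)] The restriction of an admissible set to a subgroup is
admissible.
\item[(S4)] The full subcategory of finite $H$-sets on $\cO(H)$ is
closed under finite disjoint unions and finite limits.
\end{enumerate}
\end{definition}

This is \cite[Definition 1.2]{BH} written out: a full symmetric monoidal
sub-coefficient system of the coefficient system of finite sets is a
choice of objects closed under disjoint union, restriction, and
conjugation.

The second way comes from algebra. A Tambara functor~\cite{Tambara} has a
norm along every map in the category $\Set^G$ of finite $G$-sets, while
an incomplete Tambara functor~\cite{BH} has norms only along the maps in
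a subcategory of the following kind.

\begin{definition}\label{defn:Category}
An \defemph{indexing category} is a wide, pullback stable, finite
coproduct complete subcategory of $\Set^G$. Explicitly, it is a class
$\cD$ of maps satisfying the following axioms.
\begin{enumerate}
\item[(C1)] Identity maps are in $\cD$.
\item[(C2)] Composites of maps in $\cD$ are in $\cD$.
\item[(C3)] Any pullback in $\Set^G$ of a map in $\cD$ is in $\cD$.
\item[(C4)] Inclusions of summands are in $\cD$, and a map out of a
finite (possibly empty) disjoint union is in $\cD$ whenever its
restrictions to the summands are.
\end{enumerate}
\end{definition}

Both kinds of structure are ordered by inclusion. The classification
theorem of Blumberg and Hill identifies the two posets.

\begin{theorem}[{\cite[Theorems 1.4 and 3.17]{BH}}]\label{thm:Main}
For an indexing system $\cO$, let $\Set^G_{\cO}$ consist of the maps
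$f\colon S\to T$ such that $G_{f(s)}/G_s\in\cO(G_{f(s)})$ for all
$s\in S$. Then $\cO\mapsto\Set^G_{\cO}$ is an isomorphism from the poset
of indexing systems to the poset of indexing categories.
\end{theorem}

The earlier proofs that we know translate between $H$-sets and $G$-sets
over $G/H$. In one direction, Blumberg and Hill compare $\Set^G_{\cO}$
with its analogues for subgroups, and they prove pullback stability by
reducing to an induced map. In the other, they assemble the slices of
$\cD$ into a symmetric monoidal coefficient system, prove that it is
full, and verify the remaining axioms. They then check that the two
constructions are inverse~\cite[Section 3]{BH}. Stewart proves a more
general theorem, for weak indexing systems over an orbital category, by
passing to slices and identifying composites with indexed
coproducts~\cite[Theorem A]{Stewart}.

The purpose of this paper is to show that Theorem~\ref{thm:Main} needs no
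such translation. We attach to each point a pair of subgroups, its
\emph{type}. Admissibility and membership in $\cD$ both depend only on
types, and the first three axioms on the two sides concern operations
that have the same effect on types:
\[
\begin{array}{c|c|c}
\text{$H$-sets} & \text{$G$-maps} & \text{types}\\ \hline
\text{trivial sets} & \text{identities} & (H,H)\\
\text{self-induction} & \text{composition} & (J,K),(K,H)\mapsto(J,H)\\
\text{restriction} & \text{pullback} & (K,H)\mapsto(K\cap L,L).
\end{array}
\]
Each row is checked at a single point, and that check gives both
directions of the theorem. We use no slice categories, indexed
coproducts, or double coset formula, and there are no inverse
constructions to compare. The fullness of the slices, which is a step
in the original proof, becomes a two-line consequence
(Corollary~\ref{cor:Slices}).

Several ingredients are due to others. The sets of pairs closed under
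conjugation and the operations in the last column are the \emph{transfer
systems} of Rubin~\cite{Rubin} and
Balchin--Barnes--Roitzheim~\cite{BBR}, who showed that they classify
indexing systems. Combined with Theorem~\ref{thm:Main}, this shows that
they classify indexing categories~\cite[Corollary 3.9]{Rubin}. We prove
both statements together and assume neither. The use of the stabilizers
$G_s\subset G_{f(s)}$, the reduction to orbits, and the matching of
self-induction with composition and of restriction with pullback are
already in~\cite[Section 3]{BH}. The test point $(eK,eL)$ in
Proposition~\ref{prop:Axioms} and the intersection argument in
Lemma~\ref{lem:Fourth} appear in work of Chan~\cite[Section 2]{Chan}.
What we add is the pointwise comparison of the axioms for an arbitrary
invariant set of pairs, which lets the other steps be dropped.

In Section~\ref{sec:Types} we show that both structures are determined by
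types, and in Section~\ref{sec:Classification} we compare the axioms. No
result from the literature is used in the proofs.

\begin{remark}
Our argument relies on admissibility being detected orbit by orbit. This
fails for general weak indexing systems, so we do not recover Stewart's
generalization.
\end{remark}

\subsection{Notation}

Throughout, $G$ is a finite group, $H,J,K,L$ are subgroups, and all sets
with a group action are finite. We write $H_x$ for the stabilizer of a
point $x$ of an $H$-set, and $\pi_K^H\colon G/K\to G/H$ for the
projection when $K\subset H$. Numbered references to~\cite{BH} are to the
arXiv version of March 2016.

\section{Types of points}\label{sec:Types}

In this section, we build a class of sets and a class of maps from a set
of pairs of subgroups, and we show that all indexing systems and all
indexing categories arise in this way.

\begin{definition}
The \defemph{type} of a point $x$ of an $H$-set is the pair $(H_x,H)$.
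The \defemph{type} of a point $s\in S$ under a $G$-map $f\colon S\to T$
is the pair $(G_s,G_{f(s)})$.

An \defemph{invariant relation} is a set $R$ of pairs $(K,H)$ with
$K\subset H$ that is closed under simultaneous conjugation by $G$. Let
$\cO_R(H)$ be the class of $H$-sets, and $\cD_R$ the class of $G$-maps,
all of whose types lie in $R$.
\end{definition}

Isomorphisms preserve types, and conjugating an $H$-set conjugates its
types, so $\cO_R$ is closed under isomorphism and conjugation. Points in
the same orbit have conjugate types, so membership in $\cO_R$ or $\cD_R$
can be tested on one point of each orbit. Testing on the coset $eK$ gives
\begin{equation}\label{eqn:Test}
H/K\in\cO_R(H)\iff (K,H)\in R\iff \pi_K^H\in\cD_R.
\end{equation}
Consequently, for invariant relations $R$ and $R'$,
\begin{equation}\label{eqn:Order}
\cO_R\subset\cO_{R'}\iff R\subset R'\iff \cD_R\subset\cD_{R'}.
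\end{equation}

\begin{lemma}\label{lem:Types}
Every indexing system is $\cO_R$ for some invariant relation $R$, and
every indexing category is $\cD_R$ for some invariant relation $R$.
\end{lemma}

\begin{proof}
Given $\cO$, put $R=\{(K,H)\mid H/K\in\cO(H)\}$, which is invariant since
$\cO$ is closed under conjugation. As $Hx\cong H/H_x$, an $H$-set $X$ is
in $\cO_R(H)$ exactly when all of its orbits are admissible. By (S1) and
(S4), this happens exactly when $X$ is admissible: $X$ is the disjoint
union of its orbits, and each orbit is the equalizer of two maps from $X$
to the trivial set $\{0,1\}$.

Given $\cD$, put $R=\{(K,H)\mid\pi_K^H\in\cD\}$. Isomorphisms are
pullbacks of identities, so a map isomorphic to one in $\cD$ is in $\cD$.
Conjugate pairs have isomorphic projections, so $R$ is invariant. For
$f\colon S\to T$ and $s\in S$, the map of orbits $f_s\colon Gs\to Gf(s)$
is isomorphic to the projection $G/G_s\to G/G_{f(s)}$. Therefore
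\[
f\in\cD_R\iff\text{every $f_s$ is in $\cD$}
\iff\text{every $f|_{Gs}$ is in $\cD$}\iff f\in\cD.
\]
The middle equivalence holds because $f|_{Gs}$ is the composite of $f_s$
with the summand inclusion $Gf(s)\subset T$, while $f_s$ is the pullback
of $f|_{Gs}$ along that inclusion. The last holds by (C2) and (C4).
\end{proof}

\section{The classification of indexing categories}
\label{sec:Classification}

It remains to decide for which $R$ the classes $\cO_R$ and $\cD_R$
satisfy their axioms. In this section, we show that the answer is the
same for both.

\subsection{Comparing the axioms}

\begin{definition}[{\cite{BBR,Rubin}}]
A \defemph{transfer system} is an invariant relation $R$ satisfying the
following axioms.
\begin{enumerate}
\item[(T1)] $(H,H)\in R$ for all $H$.
\item[(T2)] If $(J,K)\in R$ and $(K,H)\in R$, then $(J,H)\in R$.
\item[(T3)] If $(K,H)\in R$ and $L\subset H$, then $(K\cap L,L)\in R$.
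\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:Axioms}
For any invariant relation $R$ and each $i=1,2,3$,
\[
\cO_R\text{ satisfies \textup{(S$i$)}}\iff
R\text{ satisfies \textup{(T$i$)}}\iff
\cD_R\text{ satisfies \textup{(C$i$)}}.
\]
\end{proposition}

\begin{proof}
(1) The types that occur in trivial sets are exactly the pairs $(H,H)$,
and so are the types that occur in identity maps.

(2) If a point $x$ of a $K$-set $X$ has type $(J,K)$, then
$[e,x]\in H\times_K X$ has type $(J,H)$, and such points meet every
orbit. If $s$ has type $(J,K)$ under $f$ and $f(s)$ has type $(K,H)$
under $f'$, then $s$ has type $(J,H)$ under $f'\circ f$. In view
of~\eqref{eqn:Test}, (T2) therefore implies (S2) and (C2). For the
converses, take $X=K/J$, and take $f=\pi_J^K$ and $f'=\pi_K^H$.

(3) A point $x$ of type $(K,H)$ in an $H$-set has type $(K\cap L,L)$ in
the restriction to $L\subset H$. Given maps $S\to T\leftarrow V$ and a
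point $(s,v)\in S\times_T V$, let $(K,H)$ be the type of $s$ and let
$L=G_v$. Then $L\subset H$, and $(s,v)$ has type $(K\cap L,L)$ under
$S\times_T V\to V$. So (T3) implies (S3) and (C3). For the converses,
take $x=eK\in H/K$, and take $(s,v)=(eK,eL)\in G/K\times_{G/H}G/L$.
\end{proof}

The fourth axioms impose nothing further.

\begin{lemma}\label{lem:Fourth}
If $R$ is a transfer system, then $\cO_R$ satisfies \textup{(S4)} and
$\cD_R$ satisfies \textup{(C4)}.
\end{lemma}

\begin{proof}
The type of a point can be computed in any invariant subset containing
it. Hence $\cO_R(H)$ is closed under disjoint unions and invariant
subsets, and a map is in $\cD_R$ if its restrictions to the summands of
its source are. The one-point set and the summand inclusions have only
types of the form $(H,H)$, which lie in $R$ by (T1).

Since a finite limit is an invariant subset of a finite product, only
binary products are left. Let $X,Y\in\cO_R(H)$ and $(x,y)\in X\times Y$.
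Applying (T3) to $(H_x,H)$ gives $(H_x\cap H_y,H_y)\in R$. As
$(H_y,H)\in R$, (T2) shows that the type $(H_x\cap H_y,H)$ of $(x,y)$ is
in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Proposition~\ref{prop:Axioms} and Lemma~\ref{lem:Fourth}, the
assignments $R\mapsto\cO_R$ and $R\mapsto\cD_R$ take transfer systems to
indexing systems and to indexing categories, respectively. Both are
surjective by Lemma~\ref{lem:Types} and Proposition~\ref{prop:Axioms},
and both are order embeddings by~\eqref{eqn:Order}. So both are
isomorphisms of posets, and hence so is $\cO_R\mapsto\cD_R$. Finally,
$\cD_R=\Set^G_{\cO_R}$ by~\eqref{eqn:Test}.
\end{proof}

\subsection{Slices}

The theorem is now proved. We close by recovering the description of the
inverse isomorphism given in~\cite[Lemma 3.18 and Proposition 3.22]{BH}:
it sends $\cD$ to the system of slices $\cD_{/(G/H)}$.

\begin{corollary}\label{cor:Slices}
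Let $\cO$ be an indexing system and let $\cD=\Set^G_{\cO}$.
\begin{enumerate}
\item An $H$-set $X$ is admissible if and only if $G\times_H X\to G/H$ is
in $\cD$.
\item If $f'\circ f$ is in $\cD$, then so is $f$. In particular,
$\cD_{/T}$ is a full subcategory of $\Set^G_{/T}$ for every $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\cO=\cO_R$ and $\cD=\cD_R$ for a transfer system $R$. The points
$[e,x]$ meet every orbit of $G\times_H X$, and $[e,x]$ has the same type
as $x$. This proves the first part. For the second, apply (T3) to the
type $(G_s,G_{f'(f(s))})$ with $L=G_{f(s)}$ to get
$(G_s,G_{f(s)})\in R$.
\end{proof}

\end{document}
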